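\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Finite orders of normality and the full difference hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference hierarchy, normal numbers, continuous reductions, completeness.}
\subjclass[2020]{03E15, 11K16, 28A05}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CS{\{0,1\}^\omega}
\def\bP{\mathbf{\Pi}^0}
\def\bS{\mathbf{\Sigma}^0}
\def\bD{\mathbf{\Delta}^0}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\one{\mathbf 1}
\def\ee{\mathbf e}
\DeclareMathOperator{\tp}{tp}

\begin{document}

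\begin{abstract}
Let $N^b_k$ be the set of numbers which are order-$k$ normal in base $b$. We characterize the families of sets which are preimages of the entire family $(N^b_k)_{b,k}$ under a single continuous map. It follows that every nonempty difference of two of these sets is $\cD_2(\bP_3)$-complete, and that every $\bD_4$ Boolean combination of them is, up to complementation, $\cD_\alpha(\bP_3)$-complete for an explicit ordinal $\alpha$. With bases from $d$ multiplicative dependence classes, the levels which occur are exactly the $\alpha\le\omega\cdot d$.
\end{abstract}

\maketitle

\section{Introduction}

Normal numbers supply some of the most natural examples of complete sets in the Borel hierarchy. This paper concerns the sets which can be described by saying to which orders, and in which bases, a number is normal. Our aim is to find the exact complexity of all such sets.

Let $b\ge2$ and $k\ge1$ be integers. A number $y\in[0,1]$ is {\em order-$k$ normal} in base $b$ if each string of $k$ digits has limiting frequency $b^{-k}$ in its base-$b$ expansion. We write $N^b_k$ for the set of these numbers, so that $N^b=\bigcap_kN^b_k$ is the set of numbers normal in base $b$. All of these sets are $\bP_3$. By a {\em Boolean combination} of a family of sets we mean any set $X$ such that membership of a point in $X$ depends only on which sets of the family contain the point. Thus arbitrary infinite unions and intersections are allowed.

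For $\alpha<\omega_1$, the class $\cD_\alpha(\bP_3)$ consists of the sets
\begin{equation}\label{diff}
\bigcup\{A_\xi\setminus A_{\xi+1}:\xi<\alpha,\ \xi\text{ even}\},
\end{equation}
where $(A_\xi)_{\xi\le\alpha}$ is a decreasing sequence of $\bP_3$ sets and $A_\alpha=\emptyset$. By the Hausdorff--Kuratowski theorem, the union of these classes is $\bD_4$. (See \S22.E of Kechris \cite{kechris}, whose indexing agrees with ours up to complementation.)

\begin{definition}
Let $\Gamma$ be a pointclass. A set $X\subseteq[0,1]$ is {\em $\Gamma$-hard} if each $\Gamma$ subset of $\CS$ equals $f^{-1}(X)$ for some continuous $f:\CS\to[0,1]$. If also $X\in\Gamma$, then $X$ is {\em $\Gamma$-complete}.
\end{definition}

Ki and Linton \cite{ki.linton} proved that $N^b$ and $N^b_1$ are $\bP_3$-complete. Beros \cite{beros} then used the orders of normality in one base to reach two levels of the difference hierarchy.

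\begin{theorem}[Beros]\label{beros}
If $k<k'$, then $N^b_k\setminus N^b_{k'}$ is $\cD_2(\bP_3)$-complete. The set $\bigcup_kN^2_{2k+1}\setminus N^2_{2k+2}$ is $\cD_\omega(\bP_3)$-complete.
\end{theorem}

For full normality, there are results involving several bases. Call an integer $s\ge2$ a {\em root} if it is not a perfect power. Each base is a power of exactly one root. Becher and Slaman \cite{becher.slaman} showed that the set of roots in which a number is normal can be prescribed, uniformly, by any $\Pi^0_3$ formula, and that $\bigcup_bN^b$ is $\bS_4$-complete. Jackson, Mance and Vandehey \cite{jmv} showed that $N^b\setminus N^{b'}$ is $\cD_2(\bP_3)$-complete when $b$ and $b'$ are coprime. Further sets complete at this level arise from continued fractions \cite{jmv} and Cantor series \cite{ajm}.

Finite orders are more delicate, because the powers of one root are then neither equivalent nor independent. For order $1$, the possible behavior of an individual number was determined in \cite{bbs}, following work of Long \cite{long}, Schmidt \cite{schmidt} and Hertling \cite{hertling}.

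\begin{theorem}[Becher--Bugeaud--Slaman]\label{bbs}
For each root $s$, let $M(s)$ be a set of positive integers. There is a $y$ with $M(s)=\{m:y\in N^{s^m}_1\}$ for all $s$ iff each $M(s)$ is either finite and closed under divisors, or the set of all positive integers. In that case, such $y$ form a set of Hausdorff dimension $1$.
\end{theorem}

To treat all orders at once, we replace divisibility with a condition from linear algebra. Let $P$ be the set of pairs of positive integers. We think of $(m,k)\in P$ as standing for order-$k$ normality in base $s^m$.

\begin{definition}
For $\ell\ge1$ and $C\subseteq P$, let $V_\ell(C)$ be the real vector space of functions on $\ZZ$ spanned by the indicator functions
\[
\one_{a+m\ZZ},\qquad\text{where }(m,k)\in C\text{ and }0\le a\le mk-\ell.
\]
Write $V_\ell(p)$ for $V_\ell(\{p\})$. The {\em closure} of $C$ is
\[
\overline C=\{p\in P:V_\ell(p)\subseteq V_\ell(C)\text{ for all }\ell\},
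\]
and $C$ is {\em closed} if $\overline C=C$. We call $C$ {\em admissible} if it is finite and closed, or equals $P$.
\end{definition}

The closure of a finite set is finite and can be computed by Gaussian elimination. Our main theorem says exactly which families of sets reduce simultaneously to the sets $N^b_k$.

\begin{theorem}\label{T1}
Let $F^b_k\subseteq\CS$, for $b\ge2$ and $k\ge1$. There is a continuous $f:\CS\to[0,1]$ with $f^{-1}(N^b_k)=F^b_k$ for all $b$ and $k$ iff the following hold for every root $s$.
\begin{enumerate}
\item[(i)] For each $x$, the set $\{(m,k):x\in F^{s^m}_k\}$ is admissible.
\item[(ii)] For each $A\subseteq P$, the set $\bigcup_{(m,k)\in A}F^{s^m}_k$ is $\bP_3$.
\end{enumerate}
\end{theorem}

Condition (i) includes implications which need more than one premise. For example, $N^{64}_1\cap N^8_2\subseteq N^4_2$, although neither set on the left is contained in $N^4_2$. Condition (ii) does not follow from (i), even if each $F^b_k$ is $\bP_3$. Both facts are checked in Section~\ref{S4}.

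Our first application extends the first half of Theorem~\ref{beros} to every pair of bases and orders for which it can hold.

\begin{theorem}\label{T2}
If $b=(b')^q$ for a positive integer $q$ with $k'-1\le q(k-1)$, then $N^b_k\setminus N^{b'}_{k'}$ is empty. In all other cases it is $\cD_2(\bP_3)$-complete.
\end{theorem}

The second application classifies all Boolean combinations.

\begin{theorem}\label{T3}
Let $X\subseteq[0,1]$ be a Boolean combination of the sets $N^b_k$.
\begin{enumerate}
\item[(a)] If $X$ is neither $\bS_4$-hard nor $\bP_4$-hard, then $X$ or its complement is $\cD_\alpha(\bP_3)$-complete for some $\alpha<\omega_1$. Every $\alpha<\omega_1$ occurs.
\item[(b)] Fix $d$ roots, where $1\le d<\omega$. If $X$ involves only bases which are powers of these roots, then $X$ or its complement is $\cD_\alpha(\bP_3)$-complete for some $\alpha\le\omega\cdot d$. Every $\alpha\le\omega\cdot d$ occurs.
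\end{enumerate}
\end{theorem}

The proof gives a formula for $\alpha$ and an explicit complete set at each level. The case $d=1$ shows that the level $\omega$ in Theorem~\ref{beros} cannot be exceeded using any orders in the bases $2,4,8,\ldots$, while each further root raises the bound by exactly $\omega$.

Several of our tools come from earlier work. The use of a biased measure in one base which looks normal in the independent bases goes back to Cassels \cite{cassels} and Schmidt \cite{schmidt}, and such measures are interleaved in \cite{becher.slaman,bbs}. Relativized to an oracle, the construction of \cite{becher.slaman} is in substance the analogue of Theorem~\ref{T1} for full normality. We therefore do not claim as new the mere existence of complete sets at high levels when infinitely many roots are used. Our contribution is the treatment of all finite orders in dependent bases, the exact conditions (i) and (ii), and the resulting classification. Lemma~\ref{fourier} adapts an idea of Hochman \cite{hochman}, and the rank in Section~\ref{S5} is modeled on the alternating trees of Selivanov \cite{selivanov}.

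\section{Preliminaries and notation}

Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$. We write $\{y\}$ for the fractional part of $y$, $|I|$ for the length of an interval $I$, and $\ee(y)$ for $\exp(2\pi\sqrt{-1}\,y)$. A binary string $\sigma$ determines a closed dyadic interval $I_\sigma$ of length $2^{-|\sigma|}$ and a basic clopen set $[\sigma]\subseteq\CS$.

Every $G_\delta$ set $G\subseteq\CS$ has the form
\begin{equation}\label{limsup}
G=\{x:x\in D_i\text{ for infinitely many }i\},\qquad D_i\text{ clopen}.
\end{equation}
Indeed, let $G=\bigcap_nO_n$, with $\CS=O_0\supseteq O_1\supseteq\ldots$ open. Let $r_i(x)$ be the largest $n\le i$ with $[x\upharpoonright i]\subseteq O_n$, and take $D_i=\{x:r_{i+1}(x)>r_i(x)\}$.

\medskip

\noindent{\scshape Types.} Since $V_\ell(\overline C)=V_\ell(C)$, closures are closed. Since $V_\ell(m,k)\neq0$ exactly when $\ell\le mk$, the empty set is closed and finite sets have finite closures. Any intersection of admissible sets is admissible, and is equal to a finite subintersection.

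A {\em type} is a sequence $c=(c_s)$ of admissible sets, indexed by the roots. We write $c\le c'$ for coordinatewise inclusion and $\bigwedge$ for coordinatewise intersection. The largest type, all of whose coordinates are $P$, is denoted $\top$. It is the meet of the empty family. Let $K$ be the countable set of types with $c_s=P$ for all but finitely many $s$. A map $g$ into the set of types is {\em measurable} if $\{x:g(x)\le c\}$ is $\bS_3$ for each $c\in K$. Equivalently, $\{x:g_s(x)\subseteq C\}$ is $\bS_3$ for each root $s$ and finite closed $C$. For $y\in[0,1]$, put
\[
\tp_s(y)=\{(m,k):y\in N^{s^m}_k\},\qquad\tp(y)=(\tp_s(y))_s.
\]

\medskip

\noindent{\scshape Tests and sources.} A {\em test} of base $b$ and order $k$ is a pair $\tau=(b,I)$, where $I=[ab^{-k},(a+1)b^{-k})$ for an integer $0\le a<b^k$. For integers $0\le T\le T'$, let
\[
\Delta_\tau(y;T,T')=\sum_{j\,:\,2^T\le b^j<2^{T'}}\big(\one_I(\{b^jy\})-|I|\big).
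\]
This sum has at most $T'-T$ terms. We say that $y$ {\em passes} $\tau$ if $\Delta_\tau(y;0,T)=o(T)$. Thus $y\in N^b_k$ iff $y$ passes all tests of base $b$ and order $k$.

Let $s$ be a root and let $\pi$ be a probability distribution on $\{0,\ldots,s-1\}^Q$ with $\max\pi<1$. Let $Y$ be the random number whose base-$s$ expansion is a concatenation of independent blocks with distribution $\pi$. We call the law $\nu$ of $Y$, together with the data $s,Q,\pi$, a {\em source} with root $s$. Define $\gamma(\nu)\in(0,1]$ by $\max\pi=s^{-Q\gamma(\nu)}$. The measure $\nu$ has no atoms. An interval $J\subseteq[0,1]$ is covered by two $s^Q$-adic intervals of length at most $s^Q|J|$, so
\begin{equation}\label{frostman}
\nu(J)\le2s^Q|J|^{\gamma(\nu)}.
\end{equation}

If $b$ is a power of $s$, let $\nu^{(b)}$ be the average of the laws of $\{b^jY\}$ over $0\le j<Q$. Multiplication by $b^Q$ acts on the blocks of $Y$ as a power of a Bernoulli shift. The ergodic theorem, applied to each residue class of $j$ modulo $Q$, therefore shows that $(\{b^jY\})_j$ is almost surely equidistributed for $\nu^{(b)}$. If $b$ is not a power of $s$, let $\nu^{(b)}$ be Lebesgue measure. In both cases $\nu^{(b)}$ has no atoms. The {\em bias} of $\nu$ on the test $\tau=(b,I)$ is
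\[
\delta(\nu,\tau)=\frac{\nu^{(b)}(I)-|I|}{\log_2b}\in[-1,1].
\]
Lebesgue measure $\lambda$ is a source with $s=2$, $Q=1$ and $\gamma(\lambda)=1$. All of its biases are zero.

Write $\widehat\nu(\xi)=\int\ee(\xi y)\,d\nu(y)$. We will use Wiener's theorem that, for a probability measure $\nu$ without atoms, $L^{-1}\int_0^L|\widehat\nu(\xi)|^2\,d\xi\to0$ as $L\to\infty$.

\begin{lemma}\label{fourier}
Let $\nu$ be a source with root $s$, let $b$ be a base which is not a power of $s$, and let $\kappa>0$. Then
\[
\lim_{N\to\infty}\ \sup_{\xi\ge\kappa}\ \frac1N\sum_{i<N}|\widehat\nu(\xi b^i)|=0.
\]
\end{lemma}

\begin{proof}
Let $S=s^Q$. The variable $SY$ is a sum of two independent variables, one of which has law $\nu$. Hence $|\widehat\nu(S\xi)|\le|\widehat\nu(\xi)|$ for all real $\xi$. Fix an integer $M$ and put $\varphi(\theta)=|\widehat\nu(S^{M+\{\theta\}})|$. Whenever $\xi b^i\ge S^M$, we have
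\[
|\widehat\nu(\xi b^i)|\le\varphi(\log_S\xi+i\log_Sb).
\]
The number of other $i$ is bounded independently of $\xi\ge\kappa$. Since $s$ is a root and $b$ is not a power of $s$, the number $\log_Sb$ is irrational. Averages of a Riemann integrable function along an irrational rotation converge to its integral, uniformly in the starting point. The upper limit of the expression in the lemma is therefore at most
\[
\int_0^1\varphi(\theta)\,d\theta\le\frac1{S^M\ln S}\int_0^{S^{M+1}}|\widehat\nu(\xi)|\,d\xi.
\]
By Wiener's theorem and the Cauchy--Schwarz inequality, this tends to $0$ as $M\to\infty$.
\end{proof}

The next lemma lets us imitate a source for $n$ binary digits. It is essential that the lower bound on $n$ does not depend on the string being extended.

\begin{lemma}\label{extension}
Let $\nu$ be a source, $\mathcal T$ a finite set of tests and $\varepsilon>0$. For all sufficiently large $n$, every binary string $\sigma$, of any length $T$, has at least $2^{(\gamma(\nu)-\varepsilon)n}$ extensions $\sigma'$ of length $T+n$ such that
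\begin{equation}\label{good}
|\Delta_\tau(y;T,T+n)-n\,\delta(\nu,\tau)|\le\varepsilon n\qquad\text{for all }\tau\in\mathcal T\text{ and }y\in I_{\sigma'}.
\end{equation}
\end{lemma}

\begin{proof}
Throughout this proof, implied constants and limits as $n\to\infty$ are uniform in $\sigma$. Let $s$ be the root of $\nu$. Let $R\ge1$ be divisible by every $m$ for which $s^m$ is the base of a test in $\mathcal T$. Choose a multiple $A$ of $R$ with
\begin{equation}\label{scale}
2^{T+1}\le s^A<s^R2^{T+1}.
\end{equation}
Then $I_\sigma$ contains $[as^{-A},(a+1)s^{-A}]$ for some integer $a$. Put $Z=(a+Y)s^{-A}$, where $Y$ has law $\nu$, and let $\sigma'$ consist of the first $T+n$ binary digits of $Z$. Almost surely $\sigma'$ extends $\sigma$. By \eqref{frostman} and \eqref{scale}, each value of $\sigma'$ has probability $O(2^{-\gamma(\nu)n})$. So it suffices to prove that \eqref{good} holds with probability tending to $1$. We may do this for one test $\tau=(b,I)$ at a time.

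Let $W=\{j:2^T\le b^j<2^{T+n}\}$ and let $N=n/\log_2b+O(1)$ be its cardinality. We first show that, for each continuous $\varphi$ on $\RR/\ZZ$,
\begin{equation}\label{prob}
\frac1N\sum_{j\in W}\varphi(b^jZ)\longrightarrow\int\varphi\,d\nu^{(b)}\qquad\text{in probability}.
\end{equation}
If $b=s^m$, then $\min W=A/m+O(1)$ by \eqref{scale}, and $b^jZ\equiv b^{j-A/m}Y\pmod1$ for $j\ge A/m$. So the sum equals $\sum_{j<N}\varphi(b^jY)+O(1)$, and \eqref{prob} follows from the equidistribution noted above.

If $b$ is not a power of $s$, it suffices by uniform approximation to treat $\varphi(y)=\ee(hy)$, with $h$ a nonzero integer. Expanding the square gives
\[
\mathbb E\,\Big|\frac1N\sum_{j\in W}\ee(hb^jZ)\Big|^2\le\frac1N+\frac2N\sum_{r=1}^{N-1}\frac1N\sum_{i<N}|\widehat\nu(\xi_rb^i)|,
\]
where $\xi_r=|h|(b^r-1)b^{\min W}s^{-A}\ge s^{-R}/2$. By Lemma~\ref{fourier}, this tends to $0$. This proves \eqref{prob}.

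Since $\nu^{(b)}$ has no atoms, there are Lipschitz functions $\varphi^-\le\one_I\le\varphi^+$ on $\RR/\ZZ$ with $\int(\varphi^+-\varphi^-)\,d\nu^{(b)}<\varepsilon/2$. For $y\in I_{\sigma'}$,
\[
\sum_{j\in W}|b^jy-b^jZ|\le2^{-T-n}\sum_{j\in W}b^j\le2.
\]
So replacing $Z$ with $y$ changes $\sum_{j\in W}\varphi^\pm(b^jZ)$ by $O(1)$. By \eqref{prob}, with probability tending to $1$, all $y\in I_{\sigma'}$ satisfy
\[
\Big|\sum_{j\in W}\one_I(\{b^jy\})-N\nu^{(b)}(I)\Big|\le\tfrac34\varepsilon N.
\]
As $N\le n$ and $N=n/\log_2b+O(1)$, this gives \eqref{good} for large $n$.
\end{proof}

\section{The proof of Theorem~\ref{T1}}

Given the sets $F^b_k$, put $g_s(x)=\{(m,k):x\in F^{s^m}_k\}$. We are asking whether $g=\tp\circ f$ for a continuous $f$. Condition (i) says that each $g(x)$ is a type. Granted this, condition (ii) says that $g$ is measurable. Indeed, $\{x:g_s(x)\subseteq C\}$ is the complement of the union in (ii) for $A=P\setminus C$. Conversely, for $A\neq\emptyset$, the complement of the union in (ii) is the union of the sets $\{x:g_s(x)\subseteq C\}$ over the countably many finite closed $C$ disjoint from $A$. Theorem~\ref{T1} thus follows from the next statement.

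\begin{theorem}\label{universal}
The map $\tp$ is a measurable map from $[0,1]$ to the set of types. Every measurable map from $\CS$ to the set of types equals $\tp\circ f$ for some continuous $f:\CS\to[0,1]$.
\end{theorem}

\noindent{\scshape Necessity.} We begin with the first assertion. Fix a root $s$ and let $y_0,y_1,\ldots$ be the base-$s$ digits of $\{y\}$. A {\em pattern} is a string $u\in\{0,\ldots,s-1\}^\ell$, with $\ell\ge1$, whose first and last entries are nonzero. For a pattern $u$ and a periodic function $v$ on $\ZZ$, put
\[
\chi_u(y,i)=\ee\Big(\frac1s\sum_{h<\ell}u_hy_{i+h}\Big),\qquad E_N(y;u,v)=\frac1N\sum_{i<N}v(i)\chi_u(y,i).
\]
We also use the notation $\chi_u(w,i)$ for a finite string $w$ of length at least $i+\ell$.

\begin{claim}
We have $(m,k)\in\tp_s(y)$ iff $E_N(y;u,v)\to0$ for every pattern $u$ and every $v\in V_{|u|}(m,k)$.
\end{claim}

\begin{proof}[Proof of claim]
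The condition $(m,k)\in\tp_s(y)$ says that the strings
\begin{equation}\label{windows}
w^j=(y_{mj},\ldots,y_{mj+mk-1}),\qquad j\in\omega,
\end{equation}
are equidistributed in the group $(\ZZ/s\ZZ)^{mk}$. This holds iff each nontrivial character has mean zero along $(w^j)$. The nontrivial characters are the maps $w\mapsto\chi_u(w,a)$, with $u$ a pattern and $0\le a\le mk-|u|$. Such a character has mean zero along $(w^j)$ iff $E_N(y;u,\one_{a+m\ZZ})\to0$. The claim follows by linearity in $v$.
\end{proof}

In particular, $\tp_s(y)$ is closed. The next claim is a quantitative form of Long's theorem \cite{long} that simple normality in infinitely many powers of $s$ implies normality.

\begin{claim}
If $(m,k)\in\tp_s(y)$, $u$ is a pattern of length $\ell$ and $v=\one_{a+n\ZZ}$, then
\begin{equation}\label{long}
\limsup_{N\to\infty}|E_N(y;u,v)|\le\frac{n+\ell}{\sqrt{mk}}.
\end{equation}
\end{claim}

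\begin{proof}[Proof of claim]
Let $M=mk$. We may assume $M\ge\ell$. For $0\le r<n$ and a string $w$ of length $M$, put
\[
\Phi_r(w)=\frac1M\sum_{i=0}^{M-\ell}v(r+i)\chi_u(w,i).
\]
The characters in this sum are distinct, hence orthogonal. So the mean of $|\Phi_r|$ over all $w$ is at most $M^{-1/2}$. Every position $i\ge M$ belongs to exactly $k$ of the intervals $[mj,mj+M)$. Thus, as $J\to\infty$,
\[
E_{mJ}(y;u,v)=\frac1J\sum_{j<J}\frac1M\sum_{i<M}v(mj+i)\chi_u(y,mj+i)+o(1).
\]
The inner average has modulus at most $\ell/M+\sum_{r<n}|\Phi_r(w^j)|$, with $w^j$ as in \eqref{windows}. Since the $w^j$ are equidistributed, the upper limit in \eqref{long} is at most $\ell/M+nM^{-1/2}$.
\end{proof}

If $\tp_s(y)$ is infinite, then $mk$ is unbounded on it. By \eqref{long}, all the averages $E_N(y;u,v)$ then tend to $0$, and so $\tp_s(y)=P$. Hence $\tp(y)$ is always a type.

\begin{claim}
The map $\tp$ is measurable.
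\end{claim}

\begin{proof}[Proof of claim]
For a pattern $u$, a function $v=\one_{a+n\ZZ}$ and a rational $\varepsilon>0$, consider
\[
H=\{y\in[0,1]\setminus\mathbb Q:|E_N(y;u,v)|>\varepsilon\text{ for infinitely many }N\}.
\]
Digits are continuous on the irrationals, so $H$ is $G_\delta$. By the first claim, the countably many sets $H$ cover the irrationals $y$ with $\tp_s(y)\neq P$. Therefore, for finite $C$, the set $\{y:\tp_s(y)\subseteq C\}$ is the union of a set of rationals and the sets
\[
H\setminus\bigcup_{(m,k)\notin C}N^{s^m}_k.
\]
By \eqref{long}, each $H$ meets only finitely many of the $N^{s^m}_k$. So each displayed set is $\bS_3$, and the claim follows.
\end{proof}

\noindent{\scshape Sufficiency.} We first find a source which violates one condition while respecting a given closed set of conditions. Say that a source {\em respects} $N^b_k$ if it has bias zero on all tests of base $b$ and order $k$.

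\begin{lemma}\label{source}
Let $s$ be a root, $C$ a finite closed set and $p\in P\setminus C$. There is a source $\nu$ with root $s$ which respects $N^{s^m}_k$ for every $(m,k)\in C$, but not for $(m,k)=p$. Moreover, $\gamma(\nu)$ can be taken arbitrarily close to $1$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $V_\ell(p)\not\subseteq V_\ell(C)$. Let $R$ be a common multiple of the products $mk$, for $(m,k)\in C\cup\{p\}$. Then $\ell\le R$, and all functions in $V_\ell(C\cup\{p\})$ have period $R$. So there are reals $\theta(0),\ldots,\theta(R-1)$, with $\sum_i|\theta(i)|\le1$, such that the functional
\[
\Theta(v)=\sum_{i<R}\theta(i)v(i)
\]
vanishes on $V_\ell(C)$ but not on $V_\ell(p)$. Let $Q\ge3R$ be any multiple of $R$. Extend $\theta$ by zero to $[0,Q)$, and then to $\ZZ$ with period $Q$.

Define $\psi$ on digits by $\psi(0)=1$, $\psi(1)=-1$ and $\psi=0$ elsewhere. For a string $w$, let $\Psi_i(w)=\prod_{h<\ell}\psi(w_{i+h})$. Averaging over any one of the digits $w_i,\ldots,w_{i+\ell-1}$ annihilates $\Psi_i$. In particular, the $\Psi_i$ are nonzero and pairwise orthogonal for the uniform distribution, and
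\[
\pi(w)=s^{-Q}\Big(1+\sum_{i<R}\theta(i)\Psi_i(w)\Big)
\]
is a probability distribution on strings of length $Q$. Let $\nu$ be the resulting source. Since $\pi\le2s^{-Q}$, we have $\gamma(\nu)\ge1-1/Q$.

Fix $(m,k)\in C\cup\{p\}$ and let $M=mk\le R$. The density of the $r$th block of $Y$ involves only the positions in $[rQ,rQ+2R)$, and an interval $[q,q+M)$ meets at most one of these ranges. Averaging over the digits outside $[q,q+M)$, we find that the digits in this interval spell a given string $w$ with probability
\[
s^{-M}\Big(1+\sum_{0\le a\le M-\ell}\theta(q+a)\Psi_a(w)\Big).
\]
Now average over $q=mj$, for $0\le j<Q$. The interval of numbers whose base-$s$ expansion begins with $w$ has $\nu^{(s^m)}$-measure
\[
s^{-M}\Big(1+\frac mQ\sum_{0\le a\le M-\ell}\Theta(\one_{a+m\ZZ})\Psi_a(w)\Big).
\]
As the $\Psi_a$ are linearly independent, this equals $s^{-M}$ for every $w$ iff $\Theta$ vanishes on $V_\ell(m,k)$.
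\end{proof}

Next we combine countably many sources in one continuous map.

\begin{proposition}\label{combine}
For $e\in\omega$, let $\nu_e$ be a source and $G_e\subseteq\CS$ a $G_\delta$ set. There is a continuous $f:\CS\to[0,1]$ such that, for every $x$ and every test $\tau$,
\[
f(x)\text{ passes }\tau\iff\delta(\nu_e,\tau)=0\text{ for all }e\text{ with }x\in G_e.
\]
\end{proposition}

\noindent{\scshape The construction.} Choose clopen sets $D_{e,i}$ representing $G_e$ as in \eqref{limsup}, and list the tests as $\tau_0,\tau_1,\ldots$. Choose positive integers $n_t$, with $n_{t+1}\ge(t+2)n_t$, so that the following hold for each $t=\langle e,i\rangle$.
\begin{itemize}
\item The number $n_t$ is divisible by $2^e$.
\item For both $\nu_e$ and $\lambda$, the conclusion of Lemma~\ref{extension} holds for all $n\ge n_t$, with $\mathcal T=\{\tau_0,\ldots,\tau_t\}$ and $\varepsilon=2^{-t}$.
\end{itemize}

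Given $x$, we define binary strings $\sigma_n$ of length $T_n=n(n-1)/2$, for $n\ge n_0$. Let $\sigma_{n_0}$ consist of zeros. {\em Step} $n$ extends $\sigma_n$ by $n$ digits to $\sigma_{n+1}$, and {\em stage} $t$ consists of the steps $n_t\le n<n_{t+1}$. Stage $t=\langle e,i\rangle$ is {\em active} if $x\in D_{e,i}$. For a step $n$ of this stage, put
\[
\mu_n=\begin{cases}
\nu_e&\text{if stage $t$ is active and }n<(1+2^{-e})n_t,\\
\lambda&\text{otherwise.}
\end{cases}
\]
Let $\sigma_{n+1}$ be the lexicographically least extension of $\sigma_n$ which satisfies \eqref{good} for the source $\mu_n$, the tests $\tau_0,\ldots,\tau_t$ and $\varepsilon=2^{-t}$. Finally, let $f(x)$ be the unique point of $\bigcap_nI_{\sigma_n}$.

\medskip

\noindent{\scshape Verification.} Each $\sigma_n$ depends on $x$ only through finitely many clopen conditions, so $f$ is continuous. Fix $x$ and a test $\tau$, and let
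\[
B(N)=\sum_{n_0\le n<N}n\,\delta(\mu_n,\tau).
\]
Summing \eqref{good} over the steps gives $\Delta_\tau(f(x);0,T_N)=B(N)+o(N^2)$. Since $T_{N+1}-T_N=N$, the number $f(x)$ passes $\tau$ iff $B(N)=o(N^2)$.

A step $n$ which precedes stage $t\ge1$ and has $\mu_n\ne\lambda$ satisfies $n<2n_{t-1}$. Such steps contribute at most $2n_{t-1}^2=o(n_t^2)$ to $|B(N)|$. Hence, as $t\to\infty$,
\begin{equation}\label{current}
B(N)=\sum_{n_t\le n<N}n\,\delta(\mu_n,\tau)+o(N^2)\qquad(n_t\le N\le n_{t+1}).
\end{equation}
Call stage $\langle e,i\rangle$ {\em harmful} if it is active and $\delta(\nu_e,\tau)\neq0$.

\begin{claim}
If $\delta(\nu_e,\tau)=0$ whenever $x\in G_e$, then $f(x)$ passes $\tau$.
\end{claim}

\begin{proof}[Proof of claim]
If $x\in G_e$, no stage $\langle e,i\rangle$ is harmful. If $x\notin G_e$, only finitely many of these stages are active. So each $e$ occurs in only finitely many harmful stages. The sum in \eqref{current} vanishes unless $t=\langle e,i\rangle$ is harmful, and then its modulus is at most $2^{-e}n_tN\le2^{-e}N^2$. Thus $B(N)=o(N^2)$.
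\end{proof}

\begin{claim}
If $x\in G_e$ and $\delta(\nu_e,\tau)\neq0$ for some $e$, then $f(x)$ does not pass $\tau$.
\end{claim}

\begin{proof}[Proof of claim]
For this $e$, infinitely many stages $t=\langle e,i\rangle$ are harmful. At such a stage, take $N=(1+2^{-e})n_t\le2n_t$. The sum in \eqref{current} has modulus at least
\[
2^{-e}n_t^2\,|\delta(\nu_e,\tau)|\ge2^{-e-2}|\delta(\nu_e,\tau)|\,N^2.
\]
So $B(N)$ is not $o(N^2)$.
\end{proof}

This proves Proposition~\ref{combine}.

Now let $g$ be a measurable map from $\CS$ to the set of types. For each root $s$ and finite closed $C$, write
\[
\{x:g_s(x)\subseteq C\}=\bigcup_iG_{s,C,i},
\]
with each $G_{s,C,i}$ a $G_\delta$ set. For $p\notin C$, let $\nu_{s,C,p}$ be given by Lemma~\ref{source}. Apply Proposition~\ref{combine} to a list of all the pairs $(\nu_{s,C,p},G_{s,C,i})$, and let $f$ be the resulting map.

Fix $x$, a root $s$ and $(m,k)\in P$. Suppose that $(m,k)\in g_s(x)$. Sources with a root other than $s$ respect $N^{s^m}_k$ by definition. If $x\in G_{s,C,i}$, then $(m,k)\in C$, so every $\nu_{s,C,p}$ respects $N^{s^m}_k$ as well. Hence $f(x)\in N^{s^m}_k$.

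Suppose instead that $(m,k)\notin g_s(x)$. Then $C=g_s(x)$ is finite and closed, and $x\in G_{s,C,i}$ for some $i$. The source $\nu_{s,C,(m,k)}$ does not respect $N^{s^m}_k$, so $f(x)\notin N^{s^m}_k$.

Therefore $\tp\circ f=g$, and Theorems~\ref{universal} and~\ref{T1} are proved. Taking $g$ constant, we see in particular that every type is the type of some number.

\section{The proof of Theorem~\ref{T2}}\label{S4}

The following form of Theorem~\ref{universal} is convenient for applications.

\begin{lemma}\label{meets}
Given countably many types $c^n$ and $\bS_3$ sets $U_n\subseteq\CS$, there is a continuous $f:\CS\to[0,1]$ with
\[
\tp(f(x))=\bigwedge\{c^n:x\in U_n\}\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Let $g(x)$ be the right side. An intersection of admissible sets equals a finite subintersection. So $g_s(x)\subseteq C$ iff there is a finite set $J$ with $\bigcap_{n\in J}c^n_s\subseteq C$ and $x\in\bigcap_{n\in J}U_n$. This is a $\bS_3$ condition on $x$, so $g$ is measurable.
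\end{proof}

We next compute the closure of a single pair.

\begin{claim}
For every $(m,k)\in P$,
\begin{equation}\label{single}
\overline{\{(m,k)\}}=\{(m',k'):m'\mid m\text{ and }m'(k'-1)\le m(k-1)\}.
\end{equation}
\end{claim}

\begin{proof}[Proof of claim]
Suppose $V_\ell(m',k')\subseteq V_\ell(m,k)$ for all $\ell$. Taking $\ell=1$, we see that $\one_{m'\ZZ}$ has period $m$, so $m'\mid m$. Now take $\ell=m'(k'-1)+1$. Then $V_\ell(m',k')$ contains $\one_{m'-1+m'\ZZ}$, which is nonzero at $-1$. So some generator of $V_\ell(m,k)$ is nonzero at $-1$. This requires $mk-\ell\ge m-1$, which is the stated inequality.

Conversely, suppose that $(m',k')$ lies in the right side and $0\le a\le m'k'-\ell$. Then
\[
\one_{a+m'\ZZ}=\sum_{0\le i<m/m'}\one_{a+im'+m\ZZ},
\]
and $a+im'\le m'k'-\ell+m-m'\le mk-\ell$ in each term. So $\one_{a+m'\ZZ}\in V_\ell(m,k)$.
\end{proof}

Write $b=s^m$ and $b'=(s')^{m'}$, where $s$ and $s'$ are roots. By \eqref{single}, the arithmetic condition of Theorem~\ref{T2} says that $s=s'$ and $(m',k')\in\overline{\{(m,k)\}}$. If it holds, then $N^b_k\subseteq N^{b'}_{k'}$, because each $\tp_s(y)$ is closed.

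Suppose it fails. Let $c^0$ have $s$-coordinate $\overline{\{(m,k)\}}$ and all other coordinates empty, and let $c^1$ have all coordinates empty. Numbers of type $c^0$ belong to $N^b_k\setminus N^{b'}_{k'}$, while numbers of type $c^1$ or $\top$ do not. Given $\bP_3$ sets $A,B\subseteq\CS$, apply Lemma~\ref{meets} with $U_0$ the complement of $B$ and $U_1$ the complement of $A$. The type of $f(x)$ is $c^0$ on $A\setminus B$, is $\top$ on $A\cap B$, and is $c^1$ off $A$. Hence $f^{-1}(N^b_k\setminus N^{b'}_{k'})=A\setminus B$. This proves Theorem~\ref{T2}.

\begin{remark*}
We can now justify the two comments following Theorem~\ref{T1}. For $\ell\le4$, the space $V_\ell(\{(6,1),(3,2)\})$ contains $\one_{a+6\ZZ}$ and $\one_{a+3\ZZ}$ for $a=0,1,2$. It therefore contains all functions of period $6$. So $(2,2)$ lies in the closure of $\{(6,1),(3,2)\}$, which gives $N^{64}_1\cap N^8_2\subseteq N^4_2$. By Theorem~\ref{T2}, neither premise is enough alone.

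Next, write a set in $\bS_3\setminus\bP_3$ as a disjoint union of $\bD_3$ sets $E_q$, indexed by the primes. Put $F^2_1=\CS$ and $F^{2^q}_1=E_q$, and let all other $F^b_k$ be empty. These sets are $\bP_3$ and satisfy (i), by \eqref{single}, but they do not satisfy (ii).
\end{remark*}

\section{The proof of Theorem~\ref{T3}}\label{S5}

A set is $\cD_\alpha(\bP_3)$ iff it equals $\{x:h(x)\text{ is odd}\}$ for a map $h$ into $\alpha+1$ all of whose sublevel sets $\{x:h(x)\le\xi\}$ are $\bS_3$. The correspondence with \eqref{diff} is given by $A_\xi=\{x:h(x)>\xi\}$.

Write $X=\tp^{-1}(\cA)$, where $\cA$ is a set of types. Say that two types {\em agree} if both or neither belong to $\cA$. Call $\cA$ {\em stable} if, for every sequence $c^0\ge c^1\ge\ldots$ in $K$, all but finitely many $c^n$ agree with $\bigwedge_nc^n$.

\begin{claim}
If $\cA$ is not stable, then $X$ is $\bP_4$-hard or $\bS_4$-hard.
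\end{claim}

\begin{proof}[Proof of claim]
Passing to a subsequence, we obtain $c^0\ge c^1\ge\ldots$, none of which agrees with $c=\bigwedge_nc^n$. Any $\bP_4$ set $B$ is the intersection of $\bS_3$ sets $\CS=U_0\supseteq U_1\supseteq\ldots$. For the map of Lemma~\ref{meets}, the type of $f(x)$ is $c$ if $x\in B$, and is one of the $c^n$ otherwise. So $f^{-1}(X)$ is $B$ if $c\in\cA$, and is the complement of $B$ if $c\notin\cA$.
\end{proof}

From now on, suppose that $\cA$ is stable. Then $K$ contains no infinite decreasing sequence in which consecutive terms disagree. So we may define countable ordinals $\rho(c)$, for $c\in K$, by the recursion
\[
\rho(c)=\sup\{\rho(c')+1:c'\in K,\ c'\le c,\ c'\text{ disagrees with }c\},
\]
where $\sup\emptyset=0$. If $c'\le c$, then $\rho(c')\le\rho(c)$, and the inequality is strict if they disagree. Put
\[
\alpha=\rho(\top).
\]
Replacing $X$ with its complement does not change $\rho$, so we may assume that $\top\in\cA$ iff $\alpha$ is odd. We show that $X$ is then $\cD_\alpha(\bP_3)$-complete.

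\begin{claim}
The set $X$ is $\cD_\alpha(\bP_3)$.
\end{claim}

\begin{proof}[Proof of claim]
For $c\in K$, choose $\rho^*(c)\in\{\rho(c),\rho(c)+1\}$ so that $\rho^*(c)$ is odd iff $c\in\cA$. Then $\rho^*(\top)=\alpha$. Also, $c'\le c$ implies $\rho^*(c')\le\rho^*(c)$. This is clear if the two types agree, and otherwise $\rho^*(c')\le\rho(c')+1\le\rho(c)$. Let
\[
h(y)=\min\{\rho^*(c):c\in K,\ \tp(y)\le c\}\le\alpha.
\]
Since $\tp$ is measurable and $K$ is countable, the sublevel sets of $h$ are $\bS_3$.

Given $y$, let $c^n\in K$ coincide with $\tp(y)$ at the first $n$ roots and equal $P$ at the others. These types decrease to $\tp(y)$, and every $c\in K$ above $\tp(y)$ is above $c^n$ for large $n$. So $h(y)=\rho^*(c^n)$ for large $n$. By stability, $h(y)$ is odd iff $\tp(y)\in\cA$.
\end{proof}

\begin{claim}
Let $c\in K$ and $\beta\le\rho(c)$. Let $U\subseteq\CS$ be $\bS_3$, and let $h:U\to\beta+1$ have $\bS_3$ sublevel sets. There is a measurable $g:U\to K$ such that, for all $x\in U$, we have $g(x)\le c$, and $g(x)$ agrees with $c$ iff $h(x)$ has the parity of $\beta$.
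\end{claim}

\begin{proof}[Proof of claim]
We use induction on $\beta$. For $\beta=0$, let $g$ be constantly $c$. For $\beta>0$, let $\xi$ range over the ordinals below $\beta$ whose parity is opposite to that of $\beta$. The sets $\{x:h(x)\le\xi\}$ cover $\{x:h(x)<\beta\}$. By the generalized reduction property of $\bS_3$ \cite[22.16]{kechris}, the latter set can be partitioned into $\bS_3$ sets $U_\xi\subseteq\{x:h(x)\le\xi\}$.

Since $\xi<\rho(c)$, there is a $c^\xi\le c$ in $K$ which disagrees with $c$ and has $\rho(c^\xi)\ge\xi$. Apply the induction hypothesis to $c^\xi$, $\xi$ and $h\upharpoonright U_\xi$ to obtain $g_\xi$. Let $g=g_\xi$ on $U_\xi$, and let $g(x)=c$ when $h(x)=\beta$.

The condition on agreement holds because passing from $(c,\beta)$ to $(c^\xi,\xi)$ reverses both membership in $\cA$ and parity. For $c'\in K$, the set $\{x:g(x)\le c'\}$ is $U$ if $c\le c'$, and is $\bigcup_\xi\{x\in U_\xi:g_\xi(x)\le c'\}$ otherwise. So $g$ is measurable.
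\end{proof}

Given a $\cD_\alpha(\bP_3)$ set $\{x\in\CS:h(x)\text{ is odd}\}$, apply this claim with $c=\top$, $\beta=\alpha$ and $U=\CS$. Then $g(x)\in\cA$ iff $h(x)$ is odd. By Theorem~\ref{universal}, $g=\tp\circ f$ for a continuous $f$, and $f$ reduces the given set to $X$. This proves the first assertion of (a).

\begin{claim}
If membership in $\cA$ depends only on the coordinates at $d$ roots, then $\cA$ is stable and $\rho(\top)\le\omega\cdot d$.
\end{claim}

\begin{proof}[Proof of claim]
A decreasing sequence of admissible sets is eventually constant, which gives stability. For $c\in K$, let $r(c)=\omega\cdot i+j$, where $i$ of the $d$ relevant coordinates of $c$ equal $P$, and $j$ is the sum of the sizes of the other $d-i$. If $c'\le c$ and they disagree, then they differ in a relevant coordinate, so $r(c')<r(c)$. By induction, $\rho(c)\le r(c)$. Finally, $r(\top)=\omega\cdot d$.
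\end{proof}

It remains to exhibit a complete set at each level $\alpha<\omega_1$. Choose distinct roots $s_\eta$, one for each $\eta$ with $\omega\cdot\eta<\alpha$. If $\alpha\le\omega\cdot d$, these can be taken among any $d$ given roots. Put $A_\alpha=\emptyset$ and
\[
A_{\omega\cdot\eta+k}=N^{s_\eta}_{k+1}\cap\bigcap_{\zeta<\eta}N^{s_\zeta}\qquad(k\in\omega,\ \omega\cdot\eta+k<\alpha).
\]
This is a decreasing sequence of $\bP_3$ sets.

\begin{claim}
For this sequence, the set \eqref{diff} is $\cD_\alpha(\bP_3)$-complete.
\end{claim}

\begin{proof}[Proof of claim]
Let $(B_\xi)_{\xi<\alpha}$ be a decreasing sequence of $\bP_3$ subsets of $\CS$. For $\xi=\omega\cdot\eta+k<\alpha$, let $c^\xi$ have $s_\eta$-coordinate $\{(1,j):1\le j\le k\}$ and all other coordinates $P$. This is a type, by \eqref{single}. Apply Lemma~\ref{meets} with $U_\xi$ the complement of $B_\xi$. Then $f(x)\in N^{s_\eta}_{k+1}$ iff $x\in B_{\omega\cdot\eta+i}$ for all $i\le k$, that is, iff $x\in B_{\omega\cdot\eta+k}$. Since the $B_\xi$ decrease, $f^{-1}(A_\xi)=B_\xi$ for all $\xi<\alpha$.
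\end{proof}

This finishes the proof of Theorem~\ref{T3}. With $\alpha=\omega$ and $s_0=2$, the last claim is the second half of Theorem~\ref{beros}.

\section{Some generalizations}

We end with three further consequences of the construction. The first extends Theorem~\ref{T3} beyond $\bD_4$. For $\mathcal B\subseteq\mathcal P(\omega)$, let $\mathcal B(\bP_3)$ be the class of sets of the form $\{x:\{n:x\in F_n\}\in\mathcal B\}$, with each $F_n\in\bP_3$.

\begin{theorem}
Every Boolean combination of the sets $N^b_k$ is complete in some class $\mathcal B(\bP_3)$, and every such class has a complete set of this kind.
\end{theorem}

\begin{proof}
Let $X=\tp^{-1}(\cA)$. List $K$ as $c^0,c^1,\ldots$ and put
\[
\mathcal B=\Big\{J\subseteq\omega:\bigwedge_{n\notin J}c^n\in\cA\Big\}.
\]
Each type is the meet of the members of $K$ above it. So the $\bP_3$ sets $\{y:\tp(y)\not\le c^n\}$ witness that $X\in\mathcal B(\bP_3)$. Given any $\bP_3$ sets $F_n\subseteq\CS$, Lemma~\ref{meets} applied to their complements provides the reduction required for hardness.

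For the second assertion, list the roots as $s_0,s_1,\ldots$. Use the same lemma with the types which are empty at $s_n$ and equal $P$ elsewhere. We obtain $f^{-1}(N^{s_n}_1)=F_n$ for all $n$. So $\{y:\{n:y\in N^{s_n}_1\}\in\mathcal B\}$ is $\mathcal B(\bP_3)$-complete for every $\mathcal B$.
\end{proof}

The second extends Theorem~\ref{bbs} to all orders. It also contains the result of Airey and Mance \cite{airey.mance} that $N^b_k\setminus N^b_{k+1}$ has full dimension.

\begin{theorem}
For every type $c$, the set $\{y:\tp(y)=c\}$ has Hausdorff dimension $1$.
\end{theorem}

\begin{proof}
Fix $0<\gamma<1$. Carry out the proof of Theorem~\ref{universal} for the constant map $c$ and one fixed $x$, using sources with $\gamma(\nu)\ge\gamma$. The verification uses only \eqref{good}, so any sequence of extensions satisfying \eqref{good} leads to a number of type $c$. By Lemma~\ref{extension}, there are at least $2^{(\gamma-o(1))n}$ choices at step $n$, whatever was chosen before. Choosing uniformly at each step defines a probability measure on the numbers of type $c$. It gives mass at most $2^{-(\gamma-o(1))T_n}$ to each interval of length $2^{-T_n}$. Since $T_{n+1}/T_n\to1$, the mass distribution principle shows that the dimension is at least $\gamma$.
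\end{proof}

To recover Theorem~\ref{bbs}, note that, for finite $M$, the pair $(n,1)$ lies in the closure of $M\times\{1\}$ iff $n$ divides some $m\in M$. One direction is \eqref{single}. For the other, the mean of $v(i)\ee(i/n)$ over $i\in\ZZ$ is nonzero for $v=\one_{n\ZZ}$, but vanishes if $v$ has a period not divisible by $n$.

Finally, the bound $\omega$ for a single root disappears if strings are considered individually, and base $2$ alone then reaches every level. For $n\ge1$, let $M_n$ be the set of $y\in[0,1]$ in whose binary expansion the string $10^n1$ has limiting frequency $2^{-n-2}$.

\begin{theorem}
For any $\bP_3$ sets $F_1,F_2,\ldots\subseteq\CS$, there is a continuous $f$ with $f^{-1}(M_n)=F_n$ for all $n$. Hence, for each $\alpha<\omega_1$, some Boolean combination of the $M_n$ is $\cD_\alpha(\bP_3)$-complete.
\end{theorem}

\begin{proof}
Cut a sequence of fair coin tosses into blocks of length $n+2$, and replace each block equal to $10^n1$ with $1^{n+2}$. This defines a source $\nu_n$ with root $2$. A replacement removes one maximal run of $n$ zeros and leaves all other maximal runs of zeros intact. So, for $j\ge1$, the source $\nu_n$ has nonzero bias on the test for $10^j1$ iff $j=n$. Write the complement of $F_n$ as a union of $G_\delta$ sets $G_{n,i}$ and apply Proposition~\ref{combine} to the pairs $(\nu_n,G_{n,i})$. This gives $f$.

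For the last assertion, take an injection $\xi\mapsto n(\xi)$ of $\alpha$ into the positive integers and use $A_\xi=\bigcap_{\zeta\le\xi}M_{n(\zeta)}$, for $\xi<\alpha$, in \eqref{diff}.
\end{proof}

\end{document}
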